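\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}\newcommand{\cG}{{\cal G}}\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}\newcommand{\cY}{{\cal Y}}\newcommand{\cZ}{{\cal Z}}
\DeclareMathOperator{\CS}{CS}\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title{Renormalizability and finiteness of topologically massive gravity in $D=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topologically massive gravity is renormalizable by power counting, but it has remained unclear whether its gauge invariance survives renormalization. We prove that there is exactly one possible anomaly, and we compute its two-loop coefficient by means of a trace identity. In terms of the topological mass $m$ and the cosmological constant $\Lambda=-1/\ell^2$, the coefficient is proportional to $(\Lambda+9m^2)(25\Lambda+9m^2)$. The original model, with $\Lambda=0$, is therefore not renormalizable. At $m\ell=1/3$ and $m\ell=5/3$ the anomaly can be cancelled to all orders of perturbation theory, and the theory is ultraviolet finite up to field redefinitions.
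\end{abstract}
\maketitle

Deser, Jackiw and Templeton~\cite{DJT} introduced topological masses both for gauge fields and for gravity. The gauge theory is finite to all orders: Del Cima, Franco, Helay\"el-Neto and Piguet~\cite{DFHP} showed this by combining BRS cohomology with a trace identity. Topologically massive gravity (TMG) is harder, because it is not super-renormalizable. Deser and Yang~\cite{DY} found that it is renormalizable by power counting in a suitable parametrization of the metric. They also found that an anomaly, absent at one loop, might occur at higher orders, and they left the question open. Keszthelyi and Kleppe~\cite{KK} excluded the anomaly under the assumption that a certain invariant measure exists, and Oda~\cite{Oda} argued for renormalizability with Stueckelberg and higher-derivative regulators. One-loop flows were computed in~\cite{PS}, and the power counting was recently revisited in~\cite{LYH}.

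Here we answer the question of Deser and Yang for every value of the cosmological constant. The anomaly does occur, at two loops. In particular it occurs at $\Lambda=0$, contrary to the conclusions of~\cite{KK,Oda}, and at the chiral point $m\ell=1$. It is absent for exactly two values of $\Lambda/m^2$, and for these we prove finiteness to all orders.

As in~\cite{DFHP}, no invariant regularization is used. Cohomology reduces the problem to a single coefficient, and a trace identity turns that coefficient into a $\beta$-function. We then evaluate the $\beta$-function on the round sphere, where only one graph survives. All statements concern the ultraviolet problem in formal perturbation theory. An infrared cutoff is kept throughout, and nothing is claimed about its removal or about boundary conditions.

We work in Euclidean signature and write conformal gravity as a Chern-Simons (CS) theory~\cite{HW}. Let $\g=so(4,1)=\g_{-1}\oplus\g_0\oplus\g_1$, the summands being spanned by $P_a$, by $(M_a,D)$ and by $K_a$. We take $[M_a,M_b]=\varepsilon_{abc}M_c$ and $[D,P_a]=P_a$, and normalize the invariant form by $\langle M_a,M_b\rangle=\langle P_a,K_b\rangle=\delta_{ab}$. For $A=e^aP_a+\omega^aM_a+bD+f^aK_a$ let $\CS(A)=\int(\frac12\langle A,dA\rangle+\frac16\langle A,[A,A]\rangle)$. The action is
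\begin{equation}
\Sigma_{\rm inv}=ik\CS(A)+\int d^3x\sqrt g\,\Big(\frac12(\partial\phi)^2+\frac1{16}R\phi^2+\lambda\phi^6\Big),\qquad k>0,
\label{action}
\end{equation}
where $g$ is the metric of the dreibein $e$ and $R$ is its scalar curvature. It is invariant under
\begin{equation}
\delta A={\cal L}_\xi A+d_A\theta,\qquad \delta\phi=\xi\cdot\partial\phi+\tfrac12\sigma\phi,
\qquad \theta=\theta_M^aM_a+\sigma D+\theta_K^aK_a .
\label{gauge}
\end{equation}
Where $\phi\neq0$, the parameters $\sigma$ and $\theta_K$ can be used to set $b=0$ and $\phi=v$, a constant. Then $\CS(A)=\CS(\omega)+\int f\cdot d_\omega e$, so that $f$ imposes vanishing torsion. What remains is the action of TMG, with
\begin{equation}
m=\frac{v^2}{8k},\qquad \Lambda=-8\lambda v^4=-512\,k^2\lambda\,m^2 .
\label{dictionary}
\end{equation}
We keep the conformal factor $\phi$ as a field of dimension $1/2$, which gives the power counting of~\cite{DY}. Rescaling $\phi$ by $(ik)^{1/2}$ and replacing $\hbar$ by $\hbar/ik$ turns (\ref{action}) into the same action with $ik$ replaced by $1$ and $\lambda$ by
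\[
\tau=-k^2\lambda=\Lambda/(512m^2).
\]
We use this normalization, in which all coefficients are real, except in the statement of the theorem.

We expand about $\phi=0$ and the flat connection $A_0=dx^aP_a$ on $\mathbb R^3$. The parameters $\xi,\theta$ become ghosts. Adding antifields coupled to the BRS variations gives an action $\Sigma$ with $(\Sigma,\Sigma)=0$. Let $I_0$ be its part of order three and higher, and write the nilpotent BRS operator as $s=Q+(I_0,\cdot)$. The dimensions and ghost numbers are listed in Table~\ref{tab}. The density of $\Sigma$ has dimension 3.

The ghost $\chi=\xi^aP_a+\theta$, the field $A-A_0$ and their antifields make up the $\g$-valued forms of degrees 0 to 3, and on these $Q=d_{A_0}$. In the scalar sector $Q$ is the map $-\partial^2$ from $\phi$ to $\phi^*$. The Landau gauge is defined by the operator $Q^\dagger$ which equals the flat codifferential $d^*$ on forms, and the identity map from $\phi^*$ to $\phi$. It has square zero, and $\square=QQ^\dagger+Q^\dagger Q$ equals $-\partial^2-{\rm ad}(P_a)\partial_a$, the last term being absent for scalars. That term is nilpotent, so $e^{-L\square}$ is $e^{-Lp^2}$ times a polynomial in $L$ and $p$. The propagator with infrared cutoff $L$ is
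\[
P_L=\int_0^LQ^\dagger e^{-t\square}dt,\qquad \dot P=\partial_LP_L .
\]

Four ghost configurations leave $A_0$ invariant and will be needed: the translations $\xi=\partial_\mu$, $\theta=0$, and the dilatation $\xi=x\cdot\partial$, $\theta=D$. Let $\iota_\mu$ and $\iota_D$ be the derivatives of a functional in these directions. The corresponding transformations act linearly on all fields. Hence the action obeys ``antighost equations'' like that of~\cite{BPS},
\begin{equation}
\iota_\mu I_0=W_\mu,\qquad \iota_DI_0=W_D,
\label{antighost}
\end{equation}
where $W_\mu$ and $W_D$ are the quadratic generators of translations and dilatations. The anticommutator $[s,\iota_\mu]$ is a translation. The anticommutator $[s,\iota_D]$ is the dilatation $\cD$, which acts as $x\cdot\partial+d$ on a field of dimension $d$. We call $F$ \emph{horizontal} if $\iota_\mu F=0$. If $F$ is translation invariant and horizontal, then $\iota_DF$ is translation invariant.

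We define the quantum theory by its effective interactions, following Polchinski and Costello~\cite{Pol,Cos}. Functionals are translation invariant formal series in $\hbar$ and the fields, taken modulo constants. The coefficient of a product of fields of dimensions $d_i$ is a kernel, that is, a function of the independent momenta $p$. A family $F[L]$, $L>0$, has \emph{weight} $w$ if each kernel is a finite sum
\begin{equation}
L^{-\delta/2}\sum_j(\log L)^jF_j(\sqrt L\,p),\qquad \delta=3+w-\sum_id_i,
\label{kernel}
\end{equation}
where the $F_j$ are smooth and all their derivatives are polynomially bounded. Every family below is, at each order, a finite sum of such terms. A local functional has weight $w$ if its density has dimension $3+w$. The \emph{finite part} $\fp F$ is the local functional formed by the Taylor terms of degree $\delta$ of the functions $F_0$.

Let $\partial_{\dot P}$ and $\Delta_L$ be the second-order operators which contract two fields with $\dot P$ and with $e^{-L\square}$. Their signs are such that the nilpotent operator $\hat Q=Q+\hbar\Delta_L$ commutes with $\partial_L-\hbar\partial_{\dot P}$. For $\cZ=e^{-I[L]/\hbar}$, the flow equation and the Slavnov-Taylor (ST) identity are
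\begin{gather}
(\partial_L-\hbar\partial_{\dot P})\cZ=0,\label{flow}\\
O\equiv-\hbar\cZ^{-1}\hat Q\cZ=QI+\tfrac12(I,I)_L+\hbar\Delta_LI=0.\label{ST}
\end{gather}
Here $(\ ,\ )_L$ is the antibracket smeared with $e^{-L\square}$. A \emph{renormalizable quantization} is a solution $I[L]$ of both equations, of ghost number zero and weights $\le0$, whose term of order $\hbar^0$ is the sum of the tree graphs of $I_0$. This is the definition of~\cite{Cos}. The bound on the weights is the cutoff-free form of the requirement that all counterterms have dimension at most 3. They may be non-polynomial in $e$, and they need not respect any symmetry except translations.

The choice of $\phi=0$ as origin is immaterial. The shift $\phi\to v+\phi$ commutes with the operators in (\ref{flow}) and (\ref{ST}), so it produces a solution for TMG as a series in $v$. Conversely, terms containing $v$ have negative weight, and the obstruction found below has weight zero.

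An \emph{insertion} is a family $F$ such that $F\cZ$ obeys (\ref{flow}). We write $\cB F=QF+(I,F)_L+\hbar\Delta_LF$ for the linearized ST operator. The Callan-Symanzik operator is $\cC=\cD-2L\partial_L$; on a family of weight zero it acts only on the logarithms in (\ref{kernel}). We call a quantization of weight zero \emph{finite} if
\begin{equation}
\cC I=\cB N
\label{finite}
\end{equation}
for some insertion $N$ of weight zero. A change of the normalization scale is then a canonical transformation of the fields, and no coupling runs.

\begin{theorem}
The action (\ref{action}) has a renormalizable quantization if and only if
\begin{equation}
\beta(\lambda)\equiv\frac{75}{\pi^2}\Big(\lambda-\frac{9}{512k^2}\Big)\Big(\lambda-\frac{9}{12800k^2}\Big)=0,
\label{beta}
\end{equation}
that is, if and only if $\Lambda=-9m^2$ or $\Lambda=-\frac9{25}m^2$. In both cases it has a quantization which is finite to all orders. In all other cases the ST identity is broken by the non-removable anomaly $\hbar^2\beta(\lambda)\int\sqrt g\,\sigma\phi^6$.
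\end{theorem}

We begin the proof with power counting. Write $I[L]$ as a sum of trees with edges $P_L$. The vertices of these trees define the vertex functional $\Gamma[L]$. Denoting the arguments of $I$ and $\Gamma$ by $\Psi$ and $\Phi$, we have the usual relations
\begin{equation}
\Phi=\Psi-P_LI'(\Psi),\qquad I'(\Psi)=\Gamma'(\Phi),\qquad \delta I(\Psi)=\delta\Gamma(\Phi),
\label{legendre}
\end{equation}
the last one for any variation at fixed $P_L$. The one-particle irreducible part of an insertion is $\bar F(\Phi)=F(\Psi)$. We solve the flow equation directly by scaling, an idea found in~\cite{Wie,Cos}.

\begin{lemma}\label{Lflow}
For every local $C=O(\hbar)$ of weights $\le0$ there is a unique solution of (\ref{flow}) with $\fp\Gamma=I_0+C$. Every solution of weights $\le0$ with the prescribed tree graphs arises in this way. For each solution, $F\mapsto\fp\bar F$ is a bijection from insertions to local functionals. These objects are sums of terms multilinear in the vertices $I_0+C$, whose weights add. A kernel with $l$ loops has parity $(-1)^{\delta+l}$ under $p\to-p$.
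\end{lemma}

\begin{proof}
We use induction on $3i+n$, where $i$ is the order in $\hbar$ and $n$ is the number of fields. The flow equation, or its linearization, reads $\partial_LF=X$ with $X$ made of earlier kernels. The only loop integral in $X$ is damped by the Gaussian in $\dot P$, so $LX$ has the form (\ref{kernel}). Let $TX$ be the Taylor polynomial of $X$ of degree $\le\delta$ in $p$. By Taylor's theorem $(1-T)X$ and its derivatives in $p$ are integrable at $L=0$, with polynomial bounds. Thus $\int_0^L(1-T)X$ has the form (\ref{kernel}). The polynomial $TX$ has an elementary primitive of that form too.

Two such primitives differ by an $L$-independent kernel of the form (\ref{kernel}). Letting $L\to0$ shows that this is a homogeneous polynomial of degree $\delta$. It is fixed by the prescribed finite part, since a kernel and its irreducible part differ by earlier terms. The construction is multilinear and adds weights. Finally, each component of a vertex, of $P_L$ or of $e^{-L\square}$ has the parity of its degree, while a loop integral raises the degree by 3 and preserves parity.
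\end{proof}

We turn to the functional identities. The breaking $O$ is an insertion, since $\hat Q$ commutes with the flow. The ST identity is therefore equivalent to the vanishing of the local functional $\cA=\fp\bar O$. By the parity rule, terms with an odd number of loops have no finite part. Hence
\begin{equation}
\cA=sC+\tfrac12(C,C)+\sum_{l=2,4,\dots}\hbar^l\cA^{(l)}(I_0+C),\qquad \hat s\cA=0 .
\label{QAP}
\end{equation}
In the second equation $\hat sX=\fp\overline{\cB F}$, where $F$ is the insertion with $\fp\bar F=X$. Thus $\hat s=s+O(\hbar)$, and the equation follows from $\cB O=0$, which expresses $\hat Q^2=0$. Each coefficient is a polynomial in $\tau$ and in the coefficients of $C$.

\begin{lemma}[Trace identity]\label{Ltrace}
Let $C$ be horizontal and of weight zero. Then $\cA$ is horizontal, and $\cA=0$ implies (\ref{finite}). If $C=0$, then $\fp\cC\Gamma=\iota_D\cA$.
\end{lemma}

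\begin{proof}
Let $(\iota,W)$ be one of the four pairs in (\ref{antighost}). Define the linear vector field $\cY=[\partial_{P_L},W]=W'P_L\,\delta/\delta\Psi$ and the operator $\cG=\iota+\cY+W/\hbar$. The commutator of $Q^\dagger$ with a translation or a dilatation is a multiple of $Q^\dagger$, and $(Q^\dagger)^2=0$. Therefore
\begin{equation}
P_L\,W''P_{L'}=0 .
\label{PWP}
\end{equation}
It follows that $\cG$ commutes with the flow operator, so that
\[
N\equiv-\hbar\cZ^{-1}\cG\cZ=(\iota+\cY)I-W
\]
obeys the equation of an insertion. By (\ref{legendre}) and (\ref{PWP}) we have $W(\Phi)=W(\Psi)-\cY I$, and so $\bar N=\iota\Gamma-W$. The same equations show that, when $N=0$, the vector field $\iota+\cY$ becomes $\iota$ in the variables $\Phi$.

The anticommutator $[\hat Q,\cG]$ is a linear vector field plus $\hbar$ times a second-order operator with constant coefficients. It commutes with the flow operator, so it is determined by its limit at $L=0$, which is $[s,\iota]$. For $\iota_\mu$ it is therefore a translation. For $\iota_D$ it is $\cD-2\hbar L\partial_{\dot P}$, an operator which commutes with the flow because $L\dot P$ is scale invariant. Applying these identities to $\cZ$ gives
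\begin{equation}
\cB N_\mu+(\iota_\mu+\cY_\mu)O=0,\qquad \cB N_D+(\iota_D+\cY_D)O=\cC I .
\label{trace}
\end{equation}
Now $\fp\bar N_\mu=\iota_\mu C=0$, so $N_\mu=0$ by Lemma~\ref{Lflow}. The first identity then gives $\iota_\mu\bar O=0$. Moreover $N_D$ is translation invariant, since a translation changes it by a combination of the $N_\mu$. It is thus the insertion with finite part $\iota_DC$. If $O=0$, the second identity is (\ref{finite}). If $C=0$, then $N_D=0$ and it reads $\iota_D\bar O=\cC\Gamma$.
\end{proof}

The next step is the cohomology of $s$. Let $H^n_w$ be the cohomology of translation invariant local functionals of ghost number $n$ and weight $w$.

\begin{lemma}\label{Lcoh}
For every $\tau$, $H^n_w=0$ if $w>0$, $H^{-1}_0=0$, $\dim H^0_0\le2$ and $\dim H^1_0\le1$.
\end{lemma}

\begin{proof}
Let $\cJ$ be the space of formal series in the jets of all fields at a point, modulo constants. By the algebraic Poincar\'e lemma~\cite{BBH}, $H^n$ is the cohomology of $s+d$ on $\cJ\otimes\bigwedge(dx)$ in degree $n+3$. Since $\partial_\mu=[s,\partial/\partial\xi^\mu]$, the substitution $\xi\to\xi+dx$ conjugates $s$ into $s+d$~\cite{BDK}. Thus $H^n_w$ is the sum over $j$ of $\bigwedge^j(dx)$ tensored with the part of $H^{n+3-j}(\cJ,s)$ of dimension $w+j$.

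Filter $\cJ$ by the number of fields. The graded pieces of given dimension are finite-dimensional. By the Poincar\'e lemma for $d_{A_0}$ and the surjectivity of $\partial^2$ on jets, the cohomology of $Q$ is generated by the ten undifferentiated ghosts and the traceless derivatives of $\phi$. The next differential is that of the Lie algebra $\g$, with coefficients in the local operators of a free scalar field. The dilatation belongs to $\g$, so its cohomology lies in dimension zero. This proves the first claim and leaves only $j=0$ when $w=0$.

The terms without $\phi$ give $H(\g)$, with classes in degrees 3, 7 and 10. For the module ${\cal M}$ of operators containing $\phi$, the Hochschild-Serre spectral sequence~\cite{HS} bounds the cohomology by $H(\g,\g_0;{\cal M})\otimes H(\g_0)$. The second factor has one class in each of the degrees 0, 1, 3, 4. The relative cochains are the rotation scalars of dimension zero built from $\xi$, $\theta_K$ and ${\cal M}$. They contain at most three factors $\xi$, so only operators of dimension $\le3$ occur. In this range ${\cal M}$ is freely generated under differentiation by $\phi^2$, $\phi^4$, $\phi^6$ and the traceless stress tensor $T_{\mu\nu}$; operators odd in $\phi$ have half-integer dimension and do not enter. Taking first the cohomology of $\xi\cdot\partial$ leaves
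\[
\xi^3\phi^2\theta_K\theta_K,\qquad \xi^3\phi^4\theta_K,\qquad \xi^3T_{\mu\nu},\qquad \xi^3\phi^6 .
\]
Only the last is a scalar. So ${\cal M}$ contributes at most one class in each of the degrees 3, 4, 6, 7. The total dimensions in degrees 2, 3, 4 are at most 0, 2, 1.
\end{proof}

\begin{lemma}\label{Lhor}
If $Y$ has weight and ghost number zero and $sY$ is horizontal, then $Y-sZ$ is horizontal for some $Z$ of weight zero.
\end{lemma}

\begin{proof}
Introduce commuting variables $\zeta^\mu$ and put $\iota=\zeta^\mu\iota_\mu$, so that $\iota^2=s\iota+\iota s=0$. On densities, the anticommutator of $\iota$ with $\xi^\mu\partial/\partial\zeta^\mu$ is 3, plus the degree in $\zeta$, minus the degree in the undifferentiated $\xi$. It is invertible in positive $\zeta$-degree. A functional $F$ of negative ghost number contains antifields. Its part with $n$ antifields has the preferred density $n^{-1}\sum\Phi^*\delta F/\delta\Phi^*$, and this choice commutes with $\iota$. In negative ghost number and positive $\zeta$-degree we thus obtain an operator $\varrho$ with $\iota\varrho+\varrho\iota=1$. It raises the number of fields by one.

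Put $Y_0=Y$. By Lemma~\ref{Lcoh} we can solve $sY_{j+1}=-\iota Y_j$ successively, since the right side is closed and has weight $j+1$. Solve $Z_{j-1}=\varrho(Y_j-sZ_j)$, $j\ge1$, by iteration, and set $Y'_j=Y_j-sZ_j-\iota Z_{j-1}$ with $Z_{-1}=0$. Then $sY'_{j+1}=-\iota Y'_j$, and $Y'_j=\varrho\iota Y'_j=-\varrho sY'_{j+1}$ for $j\ge1$. Iterating the last relation gives $Y'_1=0$. Hence $\iota(Y-sZ_0)=0$.
\end{proof}

A classical solution will detect the remaining class. For $\tau<0$ consider $A=A_0$ and the Fubini instanton~\cite{Fub}
\begin{equation}
\phi_0=v\Big(\frac2{1+x^2}\Big)^{1/2},\qquad 8\tau v^4=-1 .
\label{fubini}
\end{equation}
It is Weyl equivalent to the unit sphere with $\phi=v$, and it solves all the field equations. If only $\phi$ is nonzero, a local functional of weight zero reduces to $F=\int(\alpha\phi^6+\gamma^{\mu\nu}\partial_\mu\phi\partial_\nu\phi)$. Define
\[
\ev F=\alpha-2\tau\gamma^{\mu\mu}.
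\]
For $\tau<0$ this equals $F(\phi_0)/\int\phi_0^6$. It vanishes on $F=sY$, because the density of $sY$ is then a combination of field equations, up to the divergence of a decaying current. For fixed $Y$ it is polynomial in $\tau$, so $\ev sY=0$ for every $\tau$.

For a horizontal cocycle $X$ of ghost number one and weight zero, put $\pi(X)=\ev\iota_DX$. If $X$ is exact, Lemma~\ref{Lhor} gives a horizontal primitive $Y$. Then $\iota_DX=-s\iota_DY$ and $\pi(X)=0$. On the other hand $\int\sqrt g\,\sigma\phi^6$ is a horizontal cocycle with $\pi=1$. By Lemma~\ref{Lcoh}, $H^1_0$ is one-dimensional and
\begin{equation}
X=\pi(X)\int\sqrt g\,\sigma\phi^6+sY,\qquad Y\ \text{horizontal}.
\label{class}
\end{equation}
This applies to $\cA_2=\cA^{(2)}(I_0)$, which is a horizontal cocycle by (\ref{QAP}) and Lemma~\ref{Ltrace}. Let $\Gamma_2$ be the two-loop vertex functional for $C=0$. The coefficient of the anomaly is the polynomial
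\begin{equation}
\beta_2(\tau)\equiv\pi(\cA_2)=\ev\fp\cC\Gamma_2 .
\label{b2}
\end{equation}

We now compute $\beta_2$, starting with its reduction to a short-distance residue. Let $\cK$ be the span of the functions $z^\alpha/|z|$ on $\mathbb R^3\setminus0$ and of their derivatives. It is stable under multiplication by polynomials. For a series of homogeneous functions of $z$, let $\Res$ be the integral over the unit sphere of the term of degree $-3$. It vanishes on derivatives, hence on $\cK$. It also vanishes on products of two elements of $\cK$, because a rational function of degree $-3$ is odd. Therefore
\begin{equation}
\Res\prod_{i=1}^3(G_i+w_i)=\Res G_1G_2G_3
\label{smooth}
\end{equation}
whenever the $G_i$ are series in $\cK$ and the $w_i$ are power series.

In a background $\phi$, let $Q+V$ be the operator defined by the Hessian of $\Sigma$. Put
\[
G_0=Q^\dagger\square^{-1},\qquad G=G_0(1+VG_0)^{-1}.
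\]
We expand the kernel $G(x,x+z)$ in the jets of $\phi$ at $x$. The coefficients belong to $\cK$: in three dimensions $|p|^{-2j}$, $j\ge1$, has a unique homogeneous extension to $p=0$, whose Fourier transform is a multiple of $|z|^{2j-3}$. Let $\Theta(x,z)$ be the integrand of the sunset graph. It is $1/12$ of the contraction of the cubic vertices at $x$ and $x+z$ with three kernels $G$.

\begin{lemma}\label{Lres}
If only $\phi$ is nonzero, $\fp\cC\Gamma_2=\int d^3x\,\Res\Theta$.
\end{lemma}

\begin{proof}
Use the propagator $P_L-P_\epsilon$, and expand the corresponding full propagator in the jets of the background. In momentum space each coefficient is a finite sum of terms
\[
\epsilon^iL^{i'}p^\alpha|p|^{-2j}e^{-(n\epsilon+n'L)p^2},\qquad n+n'\ge1,
\]
with $i'=0$ when $n'=0$. We transform term by term. The terms with $n'>0$ are smooth in $(z,\epsilon)$ up to $\epsilon=0$. Each of the others is a power of $\sqrt\epsilon$ times $U(z/\sqrt\epsilon)$, where $U$ is smooth and differs at infinity from an element of $\cK$ by a rapidly decreasing function. At fixed $z\ne0$ their sum tends to the coefficient of $G$.

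Setting $z=0$ shows that the Taylor coefficients of one-loop graphs have expansions in $\sqrt\epsilon$ without logarithms. Their negative powers are independent of $L$, and we cancel them by local counterterms. The Taylor remainders converge by the estimate in Lemma~\ref{Lflow}, which is uniform in $\epsilon$. So the one-loop functional converges to that of Lemma~\ref{Lflow}, with polynomial bounds in the momenta. By the flow equation, the difference of the two-loop functionals at two values of $L$ then converges to that of $\Gamma_2$.

At two loops, the figure-eight graph and the counterterm graph are products of one-loop expressions, so they contain no $\log\epsilon$. In the sunset graph the region $|z|>\sqrt L$ has a finite limit. In the complementary region we expand the smooth factors in $(z,\epsilon)$ to high order; the remainder has a finite limit by dominated convergence. Each other term is a power of $\sqrt\epsilon$ times the integral of $z^\alpha$ against a product of functions $U(z/\sqrt\epsilon)$. It gives powers of $\sqrt\epsilon$, except that the term of degree $-3$ at infinity gives $\frac12\log(L/\epsilon)$. By (\ref{smooth}), the coefficient of this logarithm at $\epsilon=0$ is $\Res\Theta$.

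The Taylor terms of dimension 3 depend only on $L/\epsilon$. They are therefore a polynomial in $\sqrt{L/\epsilon}$, plus $-\frac12\log(L/\epsilon)\int\Res\Theta$, plus $o(1)$. The convergence of differences forces the polynomial to be constant. Applying $-2L\partial_L$ to the limit proves the lemma.
\end{proof}

On the solution (\ref{fubini}) the residue can be computed in any gauge and in any variables. To state this precisely, let ${\cal R}=\mathbb C[x,(1+x^2)^{-1}]$. Call a formal pseudodifferential operator \emph{admissible} if its symbol is a series, of decreasing degree in $p$, of terms $\rho(x)p^\alpha|p|^{-2j}$ with $\rho\in{\cal R}$. These operators form an algebra, contained in the odd class of~\cite{KV}. Off the diagonal their kernels are series in $\cK$ with coefficients in ${\cal R}$.

We measure the fluctuation of $\phi$ in units of $\phi_0$, and $\phi^*$ in the inverse units. Then all vertices have coefficients in ${\cal R}$, and $G$ is admissible. The operator $Q'=Q+V$ is nilpotent, and $G$ is a \emph{parametrix}: $Q'G+GQ'=1$. To check this, multiply by $1+G_0V$ on the left and by $1+VG_0$ on the right.

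\begin{lemma}\label{Linv}
Modulo divergences of vector fields with components in ${\cal R}$, $\Res\Theta$ is the same for all admissible parametrices. It is likewise unchanged when a total derivative or a $Q'$-exact term is added to the cubic vertex, and under invertible local canonical transformations, all with coefficients in ${\cal R}$. Two integrable densities related in this way have the same integral.
\end{lemma}

\begin{proof}
Off the diagonal the kernel $G(x,y)$ is $Q'$-closed. A second parametrix satisfies $\tilde G-G=[Q',G\tilde G]$, so $\tilde G^{\otimes3}-G^{\otimes3}$ is $Q'$-exact there. By the master equation, the cubic vertex is $Q'$-closed up to a total derivative. Hence $\Theta$ changes by derivatives in $x$ and $y$. The same holds if the vertex changes by a total derivative or an exact term. A canonical transformation acts on the vertex by a linear change of variables and the addition of an exact term. The residue of a $y$-derivative is zero, and that of an $x$-derivative is a divergence. Finally, the flux of an ${\cal R}$-valued vector field through a sphere about the origin is an odd rational function of the radius. If it has a finite limit at infinity, the limit is zero.
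\end{proof}

We choose the variables as follows. The transformation which sets $\phi=v$ and $b=0$ defines new fields $e,\omega,f$, invariant under $\sigma$ and $\theta_K$. We replace these two ghosts by $s\log\phi$ and $sb$. Then $\log\phi$, $b$ and their ghosts and antifields have a purely quadratic, algebraic action, and they decouple. The background is now the unit sphere.

Write $(\alpha\times\beta)^a=\varepsilon_{abc}\alpha^b\beta^c$ and $F_\omega=d\omega+\frac12\omega\times\omega$, so that $F_\omega=-\frac12e\times e$ on the sphere. Put
\begin{equation}
\mu=v^2/8,\qquad \tau=-1/(512\mu^2),
\label{mu}
\end{equation}
and assume $\mu\ne1$. The scalar action equals $-\mu\int(e\cdot F_{\omega(e)}+\frac16e\cdot e\times e)$, where $\omega(e)$ is the torsion-free connection. With $\varkappa=\omega-\omega(e)$ one has $\int e\cdot F_{\omega(e)}=\int(e\cdot F_\omega-\frac12\varkappa\cdot d_\omega e)$. So the action takes the known form of two CS terms and a torsion constraint~\cite{CDWW,Mer}:
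\[
\Sigma_{\rm inv}=\kappa_+\CS(\omega+e)+\kappa_-\CS(\omega-e)+\int B\cdot(F_{\omega+e}-F_{\omega-e}),
\]
where $\kappa_\pm=(1\mp\mu)/2$ and $2B=f+\frac12\mu\varkappa-\frac12e$. We now set
\[
A_\pm=\omega\pm e\pm B/\kappa_\pm,\qquad \psi=B/\kappa_0,\qquad \kappa_0=(\mu^2-1)/4 .
\]
The identity $\CS(A-X)+\int X\cdot F_{A-X}=\CS(A)+\int(-\frac12X\cdot d_AX+\frac13X\cdot X\times X)$ gives
\begin{equation}
\Sigma_{\rm inv}=\kappa_+\CS(A_+)+\kappa_-\CS(A_-)+\kappa_0\int\Big(\frac12\psi\cdot d_{\bar A}\psi+\frac\mu3\,\psi\cdot\psi\times\psi\Big),
\qquad \bar A=\kappa_-A_++\kappa_+A_- .
\label{split}
\end{equation}
In the background $\psi=0$, the $A_\pm$ are flat, and $\bar A=\omega+\mu e$.

As ghosts we take $\chi_\pm=\theta_M+i_\xi A_\pm$. The BRS variations of $A_\pm$ and $\chi_\pm$ differ from those of ordinary CS theory by $i_\xi F_{A_\pm}$ and by a multiple of $i_\xi i_\xi F_{A_\pm}$. The second term affects only vertices of order four and higher. The first adds to the cubic vertex a multiple of $Q'\int A_\pm^*\cdot i_\xi A_\pm^*$, which we may drop. All these changes have coefficients in ${\cal R}$.

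The complex of $Q'$ is now the sum of two flat de Rham complexes and the pair $(\psi,\psi^*)$, and we take a block-diagonal parametrix. On the de Rham complexes its kernel is $\kappa_\pm^{-1}U_\pm\eta$. Here $U_\pm(x,y)$ is the parallel transport of $A_\pm$, and the two-form $\eta(x,y)$ is the kernel of a parametrix for $d$. The last block $\kappa_0^{-1}G_\psi$ is taken from $G$. It is the two-sided inverse of the kinetic operator of $\psi$, so it is unique, symmetric and $so(4)$ invariant. Since $\psi^*$ does not propagate, there are three kinds of sunset graphs, with zero, two or three $\psi$ lines.

The vertices without $\psi$ are $Q'$-closed by themselves, so in the graphs of the first kind we may choose $\eta$ independently. We take the solid-angle form of $x-y$, divided by $4\pi$. These graphs, ghosts included, are then proportional to $\eta\wedge\eta\wedge\eta=0$.

For the other graphs we need $G_\psi$. With $\psi^a=\psi_{ba}e^b$, it solves
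\begin{equation}
\varepsilon_{cdb}\nabla_d\psi_{ba}+\mu(\delta_{ca}\trace\psi-\psi_{ac})=J_{ca}.
\label{lin}
\end{equation}
Let $\alpha_a=\varepsilon_{abc}\psi_{bc}$. Applying $d_{\bar A}$, whose curvature is $\frac12(\mu^2-1)e\times e$, and taking the trace and the antisymmetric part of (\ref{lin}), we get
\begin{equation}
\begin{gathered}
(\mu^2-1)\alpha_a=\nabla_cJ_{ca}+\mu\varepsilon_{abc}J_{bc},\qquad
\nabla\cdot\alpha+2\mu\trace\psi=\trace J,\\
\nabla_b\psi_{ab}-\nabla_a\trace\psi+\mu\alpha_a=\varepsilon_{abc}J_{bc}.
\end{gathered}
\label{constraints}
\end{equation}
Off the diagonal, $G_\psi$ is thus symmetric, traceless and divergence-free at each end.

These equations also fix the leading singularity. As operators on $J$, $\alpha$ has order one, and $\trace\psi=-\partial_c\partial_aJ_{ca}/[2\mu(\mu^2-1)]+\cdots$ has order two. The leading symbol of $\psi$ is therefore symmetric and, by (\ref{lin}), curl-free. It equals that of $\partial_a\partial_b\partial^{-2}\trace\psi$. In terms of the geodesic distance $r$,
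\begin{equation}
(G_\psi)_{ab,cd}=\frac{1}{2\mu(\mu^2-1)}\,\partial_a\partial_b\partial_c\partial_d\frac1{4\pi r}+O(r^{-4}).
\label{lead}
\end{equation}

We identify the frames at $x$ and $y$ by parallel transport, and let $n$ be the unit tangent of the geodesic at $x$, pointing away from $y$. An invariant kernel of spin $j$ has the form $\mathsf G=\sum_hg_h(r)\Pi_h$, where $\Pi_h$ projects on the eigenvalue $h$ of the spin matrix $S_n$. Put
\[
c=\cot r,\qquad u=1/\sin r,\qquad m=i\mu ;
\]
this $m$ is the mass (\ref{dictionary}), written in the rescaled variables. A rotation about $y$ moves $x$ at the rate $\sin r$, and turns the frames at $x$ and $y$ at the rates $\cos r$ and 1. Invariance therefore gives $\nabla_t\mathsf G=-i(c\,S_{n\times t}\mathsf G-u\,\mathsf GS_{n\times t})$ for $t\perp n$. It follows that
\begin{equation}
(S\cdot\nabla\mathsf G)_h=h(g_h'+cg_h)-\frac u2\big[(j+h)(j-h+1)g_{h-1}-(j-h)(j+h+1)g_{h+1}\big].
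\label{curl}
\end{equation}
For $j=2$, vanishing divergence means $g_h'+3cg_h=\frac u2[(3-h)g_{h-1}+(3+h)g_{h+1}]$ for $|h|\le1$, and (\ref{lin}) with $J=0$ means $S\cdot\nabla\mathsf G=2m\mathsf G$. Together these are equivalent to
\begin{equation}
g_h'+\big[(3\pm h)c\pm m\big]g_h=(3\pm h)\,u\,g_{h\pm1},\qquad |h|,\,|h\pm1|\le2 .
\label{ladder}
\end{equation}
Using $c'=-u^2=-(1+c^2)$ and $u'=-cu$, one verifies the solution
\begin{equation}
(g_2,g_1,g_0,g_{-1},g_{-2})=e^{-mr}\Big(u^5,\,-2q_1u^4,\,2q_2u^3,\,-\frac23q_3u^2,\,\frac13q_4u\Big),
\label{sol}
\end{equation}
where
\begin{align*}
q_1&=2c+m,\qquad q_2=3c^2+3mc+m^2+1,\\
q_3&=6c^3+9mc^2+6(m^2+1)c+2m^3+5m,\\
q_4&=3c^4+6mc^3+6(m^2+1)c^2+(4m^3+10m)c+2m^4+8m^2+3 .
\end{align*}

The system (\ref{ladder}) is preserved by $g_h(r)\mapsto g_{-h}(-r)$, and the kernel of an admissible operator is odd under this map. In a Laurent solution with leading power $r^a$, the leading coefficient of $g_2$ determines the others, and the two relations between $g_1$ and $g_2$ give $a(a+5)=0$. The leading term is odd for $a=-5$ and even for $a=0$. Hence $G_\psi$ is a multiple $\nu$ of the odd part of (\ref{sol}). The component $h=2$ of $\partial_a\partial_b\partial_c\partial_dr^{-1}$ is $6r^{-5}$, so (\ref{lead}) gives
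\begin{equation}
\nu=\frac3{4\pi\mu(\mu^2-1)} .
\label{nu}
\end{equation}
The even part of (\ref{sol}) is bounded and solves $(-\nabla^2+3-\mu^2)\mathsf G=0$ in a punctured ball, so it is smooth. By (\ref{smooth}) we may therefore use $\nu$ times the whole of (\ref{sol}) in the residues.

Both remaining vertices are built from $T(X,Y,Z)=\varepsilon_{abc}\varepsilon_{ijk}X_{ai}Y_{bj}Z_{ck}$. For symmetric traceless $Y,Z$ this is $\trace X(YZ+ZY)-\trace X\trace YZ$. We use the basis $\epsilon_\pm\epsilon_\pm$, $(n\epsilon_\pm+\epsilon_\pm n)/\sqrt2$, $(3nn-1)/\sqrt6$, where $\epsilon_\pm$ are the circular polarizations. The contraction of two tensors $T$ with three kernels (\ref{sol}) is
\begin{equation}
\frac23g_0^3+g_0g_1g_{-1}+4g_0g_2g_{-2}+3g_1^2g_{-2}+3g_{-1}^2g_2=\frac43u^9e^{-3mr}X_0,
\label{three}
\end{equation}
with $X_0=4q_2^3+2q_1q_2q_3+2q_2q_4+3q_1^2q_4+q_3^2$.

In the graphs with two $\psi$ lines we take for $\eta$ the Landau gauge kernel of the round metric. By reflection symmetry its component of bidegree $(1,1)$ is $\gamma(r)S_n$, and its component of bidegree $(2,0)$ is proportional to $*d\cot r$. The component $h=0$ of $d\eta=0$, computed from (\ref{curl}) with $j=1$, gives $2u\gamma\propto(\cot r)''$. Thus $\gamma\propto cu$. The parallel transports are $U_\pm=e^{\pm irS_n}$. The contraction is therefore proportional to
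\begin{equation}
cu\sum_{h=\pm1}\ \sum_{h'=-1}^1h\,e^{\pm ih'r}J_{-h-h'}=\frac29u^4e^{-2mr}\,c\,(X_1\pm iX_2),
\label{two}
\end{equation}
where
\begin{gather*}
J_{\pm2}=\tfrac43g_0g_{\pm2}+g_{\pm1}^2,\qquad J_{\pm1}=\tfrac16g_0g_{\pm1}+g_{\mp1}g_{\pm2},\qquad J_0=\tfrac49g_0^2+\tfrac12g_1g_{-1},\\
X_1=c\big[4q_2q_4+2q_3^2-u^4(12q_2+18q_1^2)\big]-u^2(q_2q_3+3q_1q_4)+3u^4(q_1q_2+q_3),\\
X_2=4q_2q_4+2q_3^2+u^4(12q_2+18q_1^2)-u^2(16q_2^2+6q_1q_3).
\end{gather*}

The residue is the coefficient of a logarithmic divergence, so it does not depend on the coordinates used for $y$. Per unit volume of the sphere, it is $4\pi$ times the coefficient of $1/r$ in $\sin^2r$ times the contraction. For a polynomial $F(c)$ we have
\[
\frac d{dr}\big(u^ae^{-bmr}F\big)=-u^ae^{-bmr}\,\mathsf D_{a,b}F,\qquad \mathsf D_{a,b}F=(1+c^2)\frac{dF}{dc}+(ac+bm)F .
\]
Expansion in powers of $c$ proves the three polynomial identities
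\begin{equation}
X_0=\frac5{32}(m^2+1)^3+\mathsf D_{7,3}F_0,\qquad cX_1=\mathsf D_{2,2}F_1,\qquad cX_2=\mathsf D_{2,2}F_2,
\label{cert}
\end{equation}
with
\begin{align*}
32F_0={}&720c^5+2160mc^4+(2904m^2+888)c^3+(2232m^3+1944m)c^2\\
&+(1035m^4+1782m^2+315)c+233m^5+610m^3+233m,\\
2F_1={}&45mc^6+90m^2c^5+(84m^3+39m)c^4+48(m^4+m^2)c^3\\
&+(16m^5+8m^3-17m)c^2-(24m^4+42m^2)c+12m^3+21m,\\
F_2={}&(21m^2+12)c^4+(42m^3+24m)c^3+(32m^4+22m^2+8)c^2\\
&+(8m^5-2m^3+8m)c-4m^4+m^2-4 .
\end{align*}
The graphs (\ref{two}) thus have no residue. The coefficient of $1/r$ in $e^{-3mr}/\sin^7r$ is $(9m^2+1)(9m^2+9)(9m^2+25)/720$. The graph (\ref{three}) carries the factor $\frac1{12}(2\kappa_0\mu)^2(\nu/\kappa_0)^3$. The total residue per unit volume is
\[
\frac{\mu^2\nu^3}{3\kappa_0}\cdot4\pi\cdot\frac{(m^2+1)^4(9m^2+1)(9m^2+25)}{384}=\frac{3(9\mu^2-1)(9\mu^2-25)}{512\pi^2\mu}.
\]
By (\ref{b2}) and Lemmas~\ref{Lres} and~\ref{Linv}, $\beta_2$ is this number divided by $v^6=512\mu^3$. With (\ref{mu}) we obtain
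\begin{equation}
\beta_2(\tau)=\frac{75}{\pi^2}\Big(\tau+\frac9{512}\Big)\Big(\tau+\frac9{12800}\Big).
\label{result}
\end{equation}
Both sides are polynomials, so this holds for every $\tau$. In the original normalization it is (\ref{beta}).

There is an independent check. The term $\tau^2$ must be that of the scalar theory without gravity, whose sunset graph has residue $\frac1{12}(120\tau\phi^3)^2/(16\pi^2)=75\tau^2\phi^6/\pi^2$. This agrees with (\ref{result}), which was obtained from the spin-two field alone.

\begin{proof}[Proof of the theorem]
Suppose first that a renormalizable quantization exists. It corresponds to some $C=\hbar C_1+\hbar^2C_2+\cdots$ with $\cA=0$. Weights add and none is positive, so we may keep only the terms of weight zero. Then (\ref{QAP}) gives
\[
sC_1=0,\qquad sC_2+\tfrac12(C_1,C_1)+\cA_2=0 .
\]
The class of $(C_1,C_1)$ depends only on that of $C_1$, so by Lemma~\ref{Lhor} we may compute it with a horizontal $C_1$. The cocycle $\iota_DC_1$ is exact, because $H^{-1}_0=0$. Hence $\iota_D(C_1,C_1)=\pm2(\iota_DC_1,C_1)$ is exact, and so is $(C_1,C_1)$ by (\ref{class}). Thus no choice of counterterms changes the class of $\cA_2$, and $\beta_2(\tau)=0$. Equation (\ref{class}) gives the stated form of the anomaly.

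For the converse we use the fact that the roots $\tau_1,\tau_2$ of $\beta_2$ are simple, as in the finiteness criterion of Lucchesi, Piguet and Sibold~\cite{LPS}. We keep $\tau$ as a variable and construct $C$, $U$ and a scalar series $\hat\beta$ such that
\begin{equation}
\cA=\hat\beta\,U,\qquad \hat\beta=\hbar^2\beta_2(\tau)+\hbar^4\beta_4(\tau)+\cdots,\qquad U=U_0+O(\hbar^2).
\label{factor}
\end{equation}
All three will be even in $\hbar$, with coefficients which are real polynomials in $\tau$. Both $C$ and $U$ will be horizontal and of weight zero. By (\ref{QAP}) and Lemma~\ref{Ltrace}, $\cA$ then has the same properties.

At each root, $\cA_2=sY_i$ with $Y_i$ horizontal. Let $Y$ interpolate linearly in $\tau$ between $Y_1$ and $Y_2$. Then $\cA_2-sY$ vanishes at both roots, so it equals $\beta_2U_0$. Applying $s$ and $\pi$ gives $sU_0=0$ and $\pi(U_0)=1$, identically in $\tau$. With $C=-\hbar^2Y$, (\ref{factor}) holds modulo $\hbar^4$.

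Suppose now that $\cA=\hat\beta U+\hbar^nX+O(\hbar^{n+2})$ with $n\ge4$ even. The consistency condition in (\ref{QAP}) gives $\hat\beta\,\hat sU=-\hbar^nsX+O(\hbar^{n+1})$. Comparing lowest orders shows that $sX$ is divisible by $\beta_2$. So $X$ is a cocycle at both roots. Applying (\ref{class}) there and interpolating as before, we obtain
\[
X=\beta_nU_0+sY+\beta_2X'
\]
with $Y$ and $X'$ horizontal. We replace $C$ by $C-\hbar^nY$, $\hat\beta$ by $\hat\beta+\hbar^n\beta_n$, and $U$ by $U+\hbar^{n-2}X'$. Then (\ref{factor}) holds modulo $\hbar^{n+2}$, which completes the induction.

Since the roots are simple, the equation $\hat\beta=0$ has a unique solution $\tau=\tau_i+O(\hbar^2)$ in $\mathbb R[[\hbar^2]]$ for $i=1,2$. It remains real when $\hbar$ is replaced by $\hbar/ik$. Substituting it gives $\cA=0$ to all orders, hence a renormalizable quantization of the action with coupling $\tau_i$. This quantization is finite by Lemma~\ref{Ltrace}.
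\end{proof}

To conclude, the anomaly left open by Deser and Yang is the $\beta$-function of the cosmological term. Dilatations are gauge transformations in this theory, so a running coupling is incompatible with gauge invariance. The original model fails for this reason at two loops. At $m\ell=1/3$ and $m\ell=5/3$, with corrections in powers of $1/k^2$, topologically massive gravity is renormalizable and finite to all orders, while propagating a graviton.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
 & $e$ & $\omega,\ b$ & $f$ & $\phi$ & $\xi$ & $\theta_M,\ \sigma$ & $\theta_K$\\
\hline\hline
$d$ & $0$ & $1$ & $2$ & $1/2$ & $-1$ & $0$ & $1$\\
\hline
${\rm gh}$ & $0$ & $0$ & $0$ & $0$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\caption{Dimensions and ghost numbers. The corresponding antifields have dimension $3-d$ and ghost number $-1-{\rm gh}$.}
\label{tab}
\end{table}

\begin{thebibliography}{99}
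\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton, Ann. Phys. {\bf 140} (1982) 372.
\bibitem{DFHP} O.M. Del Cima, D.H.T. Franco, J.A. Helay\"el-Neto and O. Piguet, {\it An algebraic proof on the finiteness of Yang-Mills-Chern-Simons theory in $D=3$}, Lett. Math. Phys. {\bf 47} (1999) 265.
\bibitem{DY} S. Deser and Z. Yang, {\it Is topologically massive gravity renormalisable?}, Class. Quantum Grav. {\bf 7} (1990) 1603.
\bibitem{KK} B. Keszthelyi and G. Kleppe, Phys. Lett. B {\bf 281} (1992) 33.
\bibitem{Oda} I. Oda, arXiv:0905.1536.
\bibitem{PS} R. Percacci and E. Sezgin, arXiv:1002.2640.
\bibitem{LYH} H.-X. Liu, Z.-X. Yi and H.-J. He, Phys. Lett. B {\bf 882} (2026) 140973.
\bibitem{HW} J.H. Horne and E. Witten, Phys. Rev. Lett. {\bf 62} (1989) 501.
\bibitem{BPS} A. Blasi, O. Piguet and S.P. Sorella, Nucl. Phys. B {\bf 356} (1991) 154.
\bibitem{Pol} J. Polchinski, Nucl. Phys. B {\bf 231} (1984) 269.
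\bibitem{Cos} K. Costello, {\it Renormalization and Effective Field Theory} (AMS, 2011), Chapters 2, 4 and 5; see also C. Elliott, B. Williams and P. Yoo, arXiv:1702.05973.
\bibitem{Wie} C. Wieczerkowski, arXiv:hep-th/9601142 and hep-th/9603005.
\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, Phys. Rep. {\bf 338} (2000) 439.
\bibitem{BDK} F. Brandt, N. Dragon and M. Kreuzer, Nucl. Phys. B {\bf 340} (1990) 187.
\bibitem{HS} G. Hochschild and J.-P. Serre, Ann. Math. {\bf 57} (1953) 591.
\bibitem{Fub} S. Fubini, Nuovo Cim. A {\bf 34} (1976) 521.
\bibitem{KV} M. Kontsevich and S. Vishik, arXiv:hep-th/9404046.
\bibitem{CDWW} S. Carlip, S. Deser, A. Waldron and D.K. Wise, arXiv:0803.3998.
\bibitem{Mer} W. Merbis, {\it Chern-Simons-like theories of gravity}, arXiv:1411.6888.
\bibitem{LPS} C. Lucchesi, O. Piguet and K. Sibold, Helv. Phys. Acta {\bf 61} (1988) 321.
\end{thebibliography}
\end{document}
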